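\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\title{The $\sigma_k$-Yamabe problem with Venttsel boundary conditions of Chern--Gauss--Bonnet type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sec1}

Let $(M,g)$ be a compact $n$-dimensional Riemannian manifold with boundary, and let $\sigma_k(A_g)$ be the $k$-th elementary symmetric function of the eigenvalues of its Schouten tensor. S.-Y.~A.~Chang and S.~Chen \cite{CC07,C09} found the boundary curvatures that accompany these quantities. If $\partial M$ is umbilic, they are
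\begin{equation}\label{Hl}
H_l(g)=\sum_{j=0}^{l-1}\frac{(n-1-j)!}{(n-l)!\,(2l-2j-1)!!}\;\sigma_j(A'_g)\,h_g^{2l-2j-1},
\end{equation}
where $h_g$ is the mean curvature and $A'_g$ is the tangential part of $A_g$ (the symbol $\mathcal B_l$ is also in use). On a locally conformally flat manifold with $n=2k$, the sum $\int_M\sigma_k+\int_{\partial M}H_k$ is the Chern--Gauss--Bonnet integral. For $n>2k$ the pair $(\sigma_k,H_k)$ is, up to a factor, the conformal gradient of that sum.

This leads to the search for a conformal metric $\tilde g$ such that
\begin{equation}\label{P}
\sigma_k(A_{\tilde g})=1,\quad A_{\tilde g}\in\Gamma_k\quad\text{in}\ M,\qquad
H_l(\tilde g)=c\quad\text{on}\ \partial M,
\end{equation}
with $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. The case $l=k$, $c=0$ was proposed in \cite{CC07}, and the case $l=k$, $c>0$ was singled out by Wei \cite{W24}. Chu, Li and Li \cite[Question~1.1]{CLL24} asked whether \eqref{P} is solvable for $2\le l\le k\le n/2$ and a given constant $c$.

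On locally conformally flat manifolds with umbilic boundary, the known existence theorems concern first-order boundary conditions. If $c=0$, the condition reduces to $h_{\tilde g}=0$, and the problem was solved in \cite{C07,JLL07}. For $l=1$ and $c\ge0$, existence and compactness are due to Li and Nguyen \cite{LN14}. Dirichlet data are treated in \cite{DLN25}. For $l\ge2$ and $c>0$ the boundary condition is itself a nonlinear elliptic equation of second order on $\partial M$, coupled to the interior through the normal derivative. Here one has Liouville theorems \cite{W24,CLL24} and a local gradient estimate \cite{CLL24}, as well as rigidity and bifurcation results for the related equation $\sigma_k=0$ (see \cite{CW18,CMW19,ChW26}). To our knowledge, neither a boundary estimate for the second derivatives nor a general existence theorem has been obtained, even for $k=l=2$.

We prove that \eqref{P} is solvable \textit{for every $c>0$ and all $2\le l\le k$} on every locally conformally flat manifold of dimension $n\ge4$ with umbilic boundary, $A_g\in\Gamma_k$ and $h_g\ge0$ (Theorem~\ref{existence}). The last two hypotheses are necessary, up to a conformal change, for a smooth solution to exist. In the variational case $l=k$ the solution is smooth up to the boundary, and the set of all solutions is compact unless $M$ is conformal to the hemisphere. For $l<k$ we obtain less regularity: the solution is smooth inside, belongs to $\C^1(M)$ and has a $\C^2$ trace. This is enough for the boundary condition to hold at every point.

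Our starting point is to regard \eqref{P} as a \textit{Venttsel problem} (see \cite{LT91} and the survey \cite{AN00}). For such problems Apushkinskaya, Nazarov, Palagachev and Softova \cite{ANPS21,ANPS22} use what they call the \textit{Munchhausen trick}. The term $\beta_0\partial_\n u$ is moved to the right-hand side of an autonomous equation on the boundary. That equation controls the trace, the trace controls $\partial_\n u$ through the Dirichlet problem, and the normal derivative ends up being estimated by a small multiple of itself.

In those papers the small factor comes from the uniform ellipticity (or parabolicity) of the interior operator, which is not available here. A priori, one normal derivative costs \textit{two} tangential ones, so the coupling is as strong as the principal term. We recover the small factor from an alternative. For $l=k$ the coefficient $\beta_0$ is proportional to $\sigma_{k-1}(A')$, the very quantity that measures the ellipticity of the interior equation in the normal direction. Where it is small, the coupling is small. Where it is not, the trace has a strictly admissible extension, and this supplies a barrier with arbitrarily small slope. To start the argument we show that the boundary operator is concave, and prove an Evans--Krylov type estimate for the trace that needs no uniform ellipticity inside. For $l<k$ we modify the boundary operator so as to restore the alternative, and then pass to the limit.

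The bound for the conformal factor is derived by moving spheres on the double of $M$, following \cite{S91,Y94,LL03,LN14}, and solvability then follows by a degree argument. The last section lists the questions that remain open.

\section{Auxiliary results}\label{sec2}

\subsection{Basic notation}

Everywhere below $n\ge4$, $2\le l\le k\le n$ and $c>0$.

\noindent
$x=(x',x_n)\in\R^n$; a point $y\in\R^{n-1}$ is identified with $(y,0)$.

\noindent
$B_r(y)$ is an open ball, $B_r^+(y)=B_r(y)\cap\{x_n\ge0\}$ and $B'_r(y)=B_r(y)\cap\{x_n=0\}$; the center is omitted if $y=0$.

\noindent
$D=(D_1,\dots,D_n)$ is the gradient, $d=(D_1,\dots,D_{n-1})$ is its tangential part (also at interior points), and $\Delta'=\tr d^2$. Derivatives along a unit vector $e$ are written $w_e$, $w_{ee}$. Repeated indices are summed.

\noindent
$X\cdot Y=\tr(XY)$ for symmetric matrices; $X'$ is the upper left $(n-1)\times(n-1)$ block of an $n\times n$ matrix $X$.

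\noindent
$[\,\cdot\,]_E$ is the H\"older seminorm of exponent $3/4$ on the set $E$.

\noindent
$\n$ is the \textit{inner} unit normal, and the Euclidean unit ball has $h=1$.

\noindent
$C$ stands for various positive constants, and $\omega$ for various moduli of continuity.
\smallskip

We view $A_g=\frac1{n-2}\big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\big)$ as an endomorphism and put $\bar A_g=A_g'+\frac12h_g^2I$. If $\partial M$ is umbilic and $g_u=e^{-2u}g$, then
\begin{equation}\label{conf}
\begin{gathered}
A_{g_u}=e^{2u}\big(A_g+\nabla^2u+\nabla u\otimes\nabla u-\tfrac12|\nabla u|^2I\big),\qquad h_{g_u}=e^u(h_g+\partial_\n u),\\
\bar A_{g_u}=e^{2u}\big(\bar A_g+\bar\nabla^2u+\bar\nabla u\otimes\bar\nabla u-\tfrac12|\bar\nabla u|^2I\big),
\end{gathered}
\end{equation}
where $\bar\nabla$ is the connection of $\partial M$. Thus $H_l(g_u)$ makes sense pointwise as soon as $u\in\C^1(M)$ has a $\C^2$ trace. For the metric $w^{-2}|dx|^2$ on $\{x_n\ge0\}$ these quantities become
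$$
A[w]=wD^2w-\tfrac12|Dw|^2I,\qquad h=D_nw,\qquad \bar A=w\,d^2w-\tfrac12|dw|^2I .
$$

\subsection{Elementary symmetric functions}

We recall some standard facts (see \cite{CNS85}). The set $\Gamma_j$ is an open convex cone, invariant under the addition of nonnegative matrices, and $\sigma_j=0$ on $\partial\Gamma_j$. The function $\log\sigma_j$ is concave in $\Gamma_j$. Its gradient is positive definite, with trace at least $C^{-1}\sigma_j^{-1/j}$.

If $X\in\Gamma_k$, then $|X|\le\tr X$ and $X'\in\Gamma_{k-1}$. The difference $\sigma_k(X)-X_{nn}\sigma_{k-1}(X')$ does not depend on $X_{nn}$ and does not exceed $\sigma_k(X')$. Hence, by the Maclaurin inequality,
\begin{equation}\label{block}
\sigma_k(X)\le X_{nn}\sigma_{k-1}(X')+C\sigma_{k-1}(X')^{k/(k-1)}.
\end{equation}
For symmetric $(n-1)\times(n-1)$ matrices we have
\begin{equation}\label{binom}
\sigma_i(Y+tI)=\sum_{j=0}^i\binom{n-1-j}{i-j}\sigma_j(Y)\,t^{i-j}.
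\end{equation}
Set $\delta(Y)=\sup\{t\colon Y-tI\in\Gamma_{k-1}\}$. This function is monotone and $\delta(Y+tI)=\delta(Y)+t$. On bounded subsets of $\Gamma_{k-1}$, formula \eqref{binom} gives
\begin{equation}\label{margin}
C^{-1}\delta(Y)^{k-1}\le\sigma_{k-1}(Y)\le C\delta(Y).
\end{equation}

\subsection{Concavity of the boundary operator}

Since $\int_0^h\big(\frac{h^2-s^2}2\big)^i\,ds=\frac{i!}{(2i+1)!!}h^{2i+1}$, we get from \eqref{Hl} and \eqref{binom}
\begin{equation}\label{integral}
H_l(g)=\int\limits_0^{h_g}\sigma_{l-1}\big(\bar A_g-\tfrac12s^2I\big)\,ds.
\end{equation}
This is the integrated form of the identity $\partial H_l/\partial h=\sigma_{l-1}(A')$ from \cite{W24,CLL24}.

To treat all values of $l$ together, we take $\varepsilon=0$ if $l=k$ and $\varepsilon\in(0,1]$ if $l<k$, and define
$$
\Theta=\sigma_{l-1}\,\frac{\sigma_{k-1}}{\varepsilon+\sigma_{k-1}},\qquad
\mathcal H(Z,h)=\int\limits_0^h\Theta\big(Z-\tfrac12s^2I\big)\,ds
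$$
for $h>0$ and $Z-\frac12h^2I\in\Gamma_{k-1}$. The function $\mathcal H$ increases in both arguments, and $\mathcal H(\bar A_g,h_g)=H_k(g)$ when $l=k$. Let $\mathcal D$ be the set of all $J=(w,q,h,X,m)$ such that
$$
w>0,\qquad h>0,\qquad m\in\R,\qquad Y:=wX-\tfrac12(|q|^2+h^2)I\in\Gamma_{k-1}.
$$
On $\mathcal D$ we put
$$
G(J)=\log\mathcal H\big(e^{-2m}(wX-\tfrac12|q|^2I),\,e^{-m}h\big),\qquad \alpha=G_X,\qquad\beta_0=G_h.
$$

\begin{lemma}\label{G-lemma}
{\bf 1.} The set $\mathcal D$ is convex and $G$ is concave. Moreover, $\alpha>0$, $\beta_0>0$, $G_q=-(\tr\alpha)\,q/w$, and
\begin{gather}
wG_w+q\cdot G_q+h\beta_0+\alpha\cdot X=-G_m\in[1,4k],\label{euler}\\
1\le h\beta_0+h^2w^{-1}\tr\alpha.\label{nondeg}
\end{gather}

{\bf 2.} If $G(J)=\log c$ and $|\log w|+|m|\le N$, then $h\le C$. If also $|q|+|X|\le N$, then
$$
h\ge C^{-1},\qquad C^{-1}I\le\alpha\le CI,\qquad \beta_0+|G_q|+|G_w|\le C.
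$$
Here $C=C(n,c,N)$ does not depend on $\varepsilon$.

{\bf 3.} For $J$ satisfying all the conditions of part~2 we have $\beta_0\le C\delta(Y)$, and the second derivatives of $G$ are bounded by $C$ on the convex hull of such points. Here $C=C(n,c,N,\varepsilon)$.
\end{lemma}

\begin{proof}
{\bf 1.} We have
\begin{equation}\label{eG}
e^{G}=e^{-m}\int\limits_0^h\Theta(Y_s)\,ds,\qquad Y_s=e^{-2m}w\Big(X-\frac{|q|^2+s^2}{2w}I\Big).
\end{equation}
The function $(|q|^2+s^2)/w$ is convex. Therefore $\mathcal D$ is convex, and $\log\sigma_j(Y_s)$, $j\le k-1$, is concave on the convex set $\{(J,s)\colon J\in\mathcal D,\ 0<s<h\}$. Since $t\mapsto t-\log(\varepsilon+e^t)$ is concave and non-decreasing, $\log\Theta(Y_s)$ is concave as well. By Pr\'ekopa's theorem \cite{P73}, integrating a log-concave function in one of its variables gives a log-concave function. So $G$ is concave.

Differentiation of \eqref{eG} gives the formula for $G_q$ and
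\begin{equation}\label{ab}
\beta_0=e^{-G-m}\Theta(Y_h),\qquad \alpha=we^{-G-3m}\int\limits_0^h\nabla\Theta(Y_s)\,ds.
\end{equation}
The identity in \eqref{euler} expresses the invariance of $G$ under $J\mapsto(tw,tq,th,tX,m+\log t)$. The bounds for $-G_m$ follow from $0\le Y_s\cdot\nabla\log\Theta(Y_s)\le l+k-2$. Finally,
\begin{equation}\label{ds}
\tfrac{d}{ds}\Theta(Y_s)=-se^{-2m}\tr\nabla\Theta(Y_s),
\end{equation}
and an integration by parts in \eqref{eG} yields \eqref{nondeg}.

{\bf 2.} If $e^{-m}h\ge2$ and $s\le h/2$, then $\delta(Y_s)\ge1$, so that $\Theta(Y_s)\ge1/2$ by \eqref{binom}. Hence $e^{-m}h\le\max\{2,4c\}$. If $q$ and $X$ are bounded, then so is $\Theta(Y_s)\le\sigma_{l-1}(Y_s)$, which gives $h\ge C^{-1}$ and $\beta_0\le C$. For $s\le h/2$ the matrix $Y_s$ stays in a compact subset of $\Gamma_{k-1}$, on which $C^{-1}I\le\nabla\Theta\le CI$ uniformly in $\varepsilon$. The integral of $\tr\nabla\Theta(Y_s)$ over $(h/2,h)$ is at most $C\Theta(Y_{h/2})$ by \eqref{ds}. This proves the bounds for $\alpha$ and $G_q$, and the one for $G_w$ follows from \eqref{euler}.

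{\bf 3.} The first claim follows from \eqref{ab} and \eqref{margin}, because $\Theta(Y_h)\le C(\varepsilon)\sigma_{k-1}(Y_h)$. For the second one, note that $\Theta$ is smooth in a neighborhood of $\overline\Gamma_{k-1}$, and that $e^G\ge c$ on the convex hull by concavity.
\end{proof}

\section{Estimates for the degenerate linear Venttsel problem}\label{sec3}

Let $\nu\in(0,1)$. In a subset of $\{x_n\ge0\}$ we consider an operator $\CL=a^{ij}(x)D_iD_j+b^i(x)D_i$ such that
\begin{gather}
(a^{ij})\ge0,\qquad a^{11}+\dots+a^{n-1,n-1}\le1,\tag{L1}\label{L1}\\
|(b^1,\dots,b^{n-1})|\le\nu^{-1},\qquad b^n\le-\nu,\tag{L2}\label{L2}
\end{gather}
and on $\{x_n=0\}$ an operator $\CB=\alpha(x)\cdot d^2+\beta^*(x)\cdot d+\beta_0(x)D_n$ such that
\begin{gather}
\nu I\le\alpha\le\nu^{-1}I,\tag{B1}\label{B1}\\
|\beta^*|\le\nu^{-1},\qquad0\le\beta_0\le\nu^{-1}.\tag{B2}\label{B2}
\end{gather}
The matrix $(a^{ij})$ may degenerate arbitrarily, and the drift towards the boundary takes the place of ellipticity. For $r\le1$ these conditions are preserved if we substitute $(rx',r^2x_n)$ for $x$ and multiply both operators by $r^2$. In this section the constants depend only on $n$ and $\nu$.

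Put $R=4\sqrt n$, $\Lambda=(3+4R/\nu)/\nu$ and, for $y\in\R^{n-1}$,
$$
\rho_y(x)=|x'-y|^2+\Lambda x_n,\qquad Q_r(y)=\{x\colon x_n\ge0,\ \rho_y(x)<r^2\}.
$$
Then
\begin{equation}\label{rho}
\CL\rho_y\le-1\qquad\text{for}\quad|x'-y|\le2R .
\end{equation}
In particular, $\CL$ obeys the weak maximum principle there.

\begin{lemma}\label{barrier}
Let $r,\theta\in(0,1]$, $K\ge0$ and $\mu\in\R$. Suppose that $v\in\C^2(\overline{Q_r(y)})$, $\CL v\ge-K$ in $Q_r(y)$, and $v\le\mu+K\rho_y^\theta$ on $\partial Q_r(y)$. Then $v\le\mu+2K\rho_y^\theta$ in $Q_r(y)$.
\end{lemma}

\begin{proof}
For $s\in(0,1]$ we have $\rho_y^\theta\le s^\theta+s^{\theta-1}\rho_y$. By \eqref{rho} and the maximum principle, $v\le\mu+K(s^\theta+s^{\theta-1}\rho_y)$. At a given point $x$, take $s=\rho_y(x)$.
\end{proof}

We write $v^y=v-v(y)-(x'-y)\cdot dv(y)$. If $\CL v\ge-K$ and $|v|+|dv|\le K$ in $Q_r(y)$, then the lemma, applied to $v^y$ with $\theta=1$ and $\mu=0$, gives
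\begin{equation}\label{crude}
D_nv(y)\le C\Big(\sup_{B'_r(y)}|d^2v|+Kr^{-2}\Big).
\end{equation}

Next comes a weak Harnack inequality for the trace. Its proof adapts the Krylov--Safonov argument, in the form given in \cite[Chapter~4]{CC95} and \cite{Sav07}, with $\rho_y$ in place of the usual paraboloids.

\begin{thm}\label{harnack}
Assume \eqref{L1}, \eqref{L2}, \eqref{B1} and \eqref{B2}. Let $r\le1$, $K>0$, and let $\psi\in\C^2(\overline{Q_{Rr}(y)})$ be a nonnegative function with $\CL\psi\le K$ and $\CB\psi\le K$. Then, for some $\kappa=\kappa(n,\nu)>0$ and all $t>0$,
$$
\Big|\Big\{x'\in B'_{r/2}(y)\colon\ \psi(x')>t\Big(\inf_{Q_r(y)}\psi+Kr^2\Big)\Big\}\Big|\le Ct^{-\kappa}r^{n-1}.
$$
\end{thm}

\begin{proof}
We first take $y=0$, $r=K=1$, and show that for some $N>1$ and $\mu>0$
\begin{equation}\label{growth}
\inf_{Q_{2\sqrt n}(0)}\psi\le1\quad\Longrightarrow\quad\big|\{\psi\le N\}\cap B'_{1/2}\big|\ge\mu .
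\end{equation}

\textit{Step 1.} Let $\Phi=N_0(e^{-\lambda\rho_0}-e^{-\lambda R^2})$. On the set $\{1/64\le\rho_0\le R^2\}$ we have
$$
\CL\Phi\ge N_0\lambda e^{-\lambda\rho_0},\qquad \CB\Phi\ge N_0\big(\nu\lambda^2/16-C\lambda\big)e^{-\lambda\rho_0}.
$$
Choose $\lambda$, and then $N_0$, so that both expressions exceed $1$ and $\Phi\ge2$ in $Q_{2\sqrt n}(0)$. The function $\psi-\Phi$ has a negative minimum at some point $x^1\in Q_R(0)$. There $\CL(\psi-\Phi)\ge0$ if $x^1_n>0$, and $\CB(\psi-\Phi)\ge0$ if $x_n^1=0$. Consequently $\rho_0(x^1)<1/64$, and also $\psi(x^1)\le N_0$.

\textit{Step 2.} Put $N_1=16N_0$. For $\xi\in B'_{1/8}$, let $x$ be a minimum point of $\psi+N_1\rho_\xi$ in $\overline{Q_R(0)}$. Since $|\rho_\xi^{1/2}-\rho_0^{1/2}|\le|\xi|$, comparison with $x^1$ shows that the minimum is at most $2N_0$. Hence $\psi(x)\le2N_0$, $\rho_\xi(x)\le1/8$ and $x\in Q_{1/2}(0)$. As $\CL(\psi+N_1\rho_\xi)<0$, we must have $x_n=0$. At this point
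$$
d\psi=2N_1(\xi-x'),\qquad d^2\psi\ge-2N_1I,\qquad D_n\psi\ge-N_1\Lambda .
$$
Together with $\CB\psi\le1$ this gives $|d^2\psi(x)|\le C$. So the map $x'\mapsto x'+d\psi/(2N_1)$ sends the set $\{\psi\le2N_0,\ |d^2\psi|\le C\}\cap B'_{1/2}$ onto a set containing $B'_{1/8}$. The area formula proves \eqref{growth}.

\textit{Step 3.} After scaling, we may assume that $y=0$, $r=1$, and that $\CL\psi$, $\CB\psi$ and $\inf_{Q_1(0)}\psi$ are at most $1$. Let $E_j$ be the part of the unit cube centered at $0\in\R^{n-1}$ on which $\psi>N^j$. Then $|E_1|\le1-\mu$ by \eqref{growth}. Suppose that a proper dyadic subcube with center $\xi$ and side $s$ has more than the fraction $1-\mu$ of its measure in $E_{j+1}$. Applying \eqref{growth} to the rescaled function $N^{-j}\psi$ in $Q_{Rs}(\xi)\subset Q_R(0)$, we see that its parent cube lies in $E_j$. The Calder\'on--Zygmund lemma \cite[Lemma~4.2]{CC95} now gives $|E_{j+1}|\le(1-\mu)|E_j|$, and the theorem follows.
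\end{proof}

\section{The fully nonlinear Venttsel problem}\label{sec4}

We turn to positive solutions $w\in\C^\infty(B_2^+)$ of the problem
\begin{align}
F[w]&:=\log\sigma_k(A[w])=2km_1&&\text{in}\ B_2^+,\label{eq}\\
G[w,m_2]&:=G(w,dw,D_nw,d^2w,m_2)=\log c&&\text{on}\ B'_2.\label{bc}
\end{align}
The traces of $w$ and $D_nw$ on $B_2'$ are denoted by $\varphi$ and $h$. We suppose that
\begin{gather}
A[w]\in\Gamma_k\quad\text{in}\ B_2^+,\qquad h>0\quad\text{on}\ B_2',\tag{A1}\label{A1}\\
|\log w|\le M_0,\qquad m_i=p\log w+f_i(x),\quad 0\le p\le2,\quad f_i\in\C^\infty(\overline{B_2^+}).\tag{A2}\label{A2}
\end{gather}
By the \textit{data} we mean $n$, $c$, $M_0$ and bounds for $f_1$, $f_2$ and their derivatives. The words \textit{near the origin} refer to a half-ball whose radius depends on the same quantities as the constants. This radius will be reduced finitely many times without mention.

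Put $F^{ij}=\partial F/\partial(D_iD_jw)$ and $T=\tr(F^{ij})$, so that $T\ge C^{-1}$. The linearizations of $F$ and of $G$ (with $m$ fixed) at $w$ are
\begin{align*}
\LL v&=F^{ij}D_iD_jv-\frac Tw\,Dw\cdot Dv+\Big(\frac kw+\frac{T|Dw|^2}{2w^2}\Big)v,\\
\BB v&=\alpha\cdot d^2v+G_q\cdot dv+\beta_0D_nv+G_wv .
\end{align*}
They satisfy $\LL w=2k$ and $\BB w=|G_m|\le4k$. Like $G$, the function
$$
F=k\log w+\log\sigma_k\Big(D^2w-\frac{|Dw|^2}{2w}I\Big)
$$
is concave in all its arguments. So, for every positive $\tilde w$ satisfying \eqref{A1} and every $\tilde m$,
\begin{equation}\label{concave}
\begin{gathered}
\LL(\tilde w-w)\ge F[\tilde w]-F[w],\\
\BB(\tilde w-w)\ge G[\tilde w,\tilde m]-G[w,m_2]+|G_m|(\tilde m-m_2).
\end{gathered}
\end{equation}
Further, $G$ is a concave function of $w$, $h$, $m$ and $d^2w-\frac{|dw|^2}{2w}I$. We differentiate \eqref{eq} and \eqref{bc} twice, and use concavity together with the identity
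$$
\Big(\frac{|q|^2}{2w}\Big)_{ee}=\frac{q\cdot q_{ee}}w-\frac{|q|^2w_{ee}}{2w^2}+\frac1w\Big|q_e-\frac{w_e}wq\Big|^2
$$
for $q=Dw$ and $q=dw$. The result is
\begin{align}
\LL w_{ee}&\ge\frac Tw\Big|Dw_e-\frac{w_e}wDw\Big|^2+2k(m_1)_{ee},\label{Lee}\\
\BB w_{ee}&\ge\frac{\tr\alpha}w\Big|dw_e-\frac{w_e}wdw\Big|^2+|G_m|(m_2)_{ee},\label{Bee}
\end{align}
where $e$ is arbitrary in \eqref{Lee} and tangential in \eqref{Bee}.

We begin with the estimates that are uniform in $\varepsilon$.

\begin{thm}\label{trace-est}
Let $w$ solve \eqref{eq}--\eqref{bc}, and let \eqref{A1}--\eqref{A2} hold. Then, near the origin,
\begin{equation}\label{first}
|Dw|+|d^2w|\le C,\qquad D_nD_nw\ge-C,\qquad D_nw\ge C^{-1}.
\end{equation}
Moreover, $d^2\varphi$ has modulus of continuity $\omega$ there, and $|Dw(x)-Dw(y)|\le\omega(|x-y|)$ whenever $y_n=0$. Both $C$ and $\omega$ depend only on the data.
\end{thm}

\begin{proof}
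\textit{Step 1.} The interior part of this step follows \cite{GW03,C05}. Let $\zeta$ be a radial cut-off function supported in $B_2$ and equal to $1$ in $B_1$. Consider the maximum of
$$
\zeta^2e^{Kx_n}\,\frac Vw,\qquad V=w_{ee}+2\Delta'w,
$$
over $x\in B_2^+$ and tangential unit vectors $e$. The constant $K>0$ is chosen below. We compute at the maximum point, and may assume that $V\ge1$ there.

The number $w_{ee}$ is the largest eigenvalue of $d^2w$. The inequality $\tr A[w]'>0$ reads
\begin{equation}\label{subharm}
w\Delta'w>\tfrac{n-1}2|Dw|^2.
\end{equation}
It follows that $|d^2w|\le CV$ and $|Dw|^2/w\le\frac2{2n-1}V\le\frac27V$. Therefore
$$
\Big(w_{ee}-\frac{w_e^2}w\Big)+2\sum_{i<n}\Big(D_iD_iw-\frac{(D_iw)^2}w\Big)\ge V-\frac{3|Dw|^2}w\ge\frac V7,
$$
and \eqref{Lee}, \eqref{Bee} imply
\begin{equation}\label{lower}
\LL V\ge C^{-1}TV^2-CV,\qquad\BB V\ge C^{-1}(\tr\alpha)V^2-CV.
\end{equation}

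Write $V=wv$. At an interior maximum $|Dv|\le C(K)v/\zeta$ and $D^2v\le C(K)v\zeta^{-2}I$. Since $\LL w=2k$, we obtain
$$
\LL V\le C(K)\,TV\big(\zeta^{-2}+V^{1/2}\zeta^{-1}\big)+CV .
$$
Together with \eqref{lower} and $T\ge C^{-1}$, this gives $\zeta^2V\le C(K)$. At a boundary maximum the same inequalities hold for $dv$ and $d^2v$, with constants independent of $K$, and $D_nv\le-Kv$. Hence
$$
C^{-1}(\tr\alpha)V^2+K\beta_0V\le C(\tr\alpha)V\big(\zeta^{-2}+V^{1/2}\zeta^{-1}\big)+CV .
$$
By \eqref{nondeg} and the bound $h\le C$, the last term is at most $C_1(\beta_0+\tr\alpha)V$. Taking $K=C_1$, we again get $\zeta^2V\le C$.

Thus $|Dw|+|d^2w|\le C$ in $B_1^+$. Since $\Delta w>0$, we have $D_nD_nw\ge-C$. Lemma~\ref{G-lemma} gives $h\ge C^{-1}$, and \eqref{first} follows.

\medskip
\textit{Step 2.} By \eqref{first} and Lemma~\ref{G-lemma}, the operators
$$
\CL=T^{-1}F^{ij}D_iD_j-w^{-1}Dw\cdot D,\qquad\CB=\BB-G_w
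$$
satisfy \eqref{L1}, \eqref{L2}, \eqref{B1} and \eqref{B2} near the origin. It is the positivity of the mean curvature that provides \eqref{L2}. Also $|\CL v-T^{-1}\LL v|\le C|v|$. Differentiating \eqref{eq} once and using \eqref{Lee}, \eqref{Bee}, we find for tangential $e$
\begin{equation}\label{lin}
|\CL D_iw|\le C\quad(1\le i\le n),\qquad\CL w_{ee}\ge-C,\qquad\CB w_{ee}\ge-C .
\end{equation}
For small $z\in\R^{n-1}$ put $v_z=w(\cdot+z)-w$. Then \eqref{first} and \eqref{concave} give
\begin{gather}
|v_z|+|dv_z|\le C|z|,\qquad\CL v_z\ge-C|z|,\label{vz}\\
\alpha\cdot d^2v_z\ge-\beta_0D_nv_z-C|z|\qquad\text{on}\ \{x_n=0\}.\label{vzb}
\end{gather}
Finally, Lemma~\ref{barrier} with $\theta=1/2$, applied to $\pm D_iw$, $i<n$, shows that
\begin{equation}\label{half}
|dw(x)-dw(y)|\le C\rho_y(x)^{1/2}\qquad\text{if}\ y_n=0 .
\end{equation}

\medskip
\textit{Step 3.} Fix a boundary point $y^0$ near the origin and a small $\eta>0$. Let $\mathcal E$ be a finite $\eta$-net in the unit sphere of $\R^{n-1}$, and let $\tau\in(0,\eta)$. The functions $S_e(r)=\sup_{Q_r(y^0)}w_{ee}$ are bounded and monotone. So among the radii $\tau R^{-j}$, $1\le j\le C\tau^{-1}\#\mathcal E$, there is one, say $r$, for which
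$$
S_e(Rr)-S_e(r)\le\tau\qquad\text{for all}\ e\in\mathcal E .
$$
Apply Theorem~\ref{harnack} to $S_e(Rr)-w_{ee}$. If $\tau=\tau(\eta)$ is small, all these functions are at most $\eta$ on $B'_{r/2}(y^0)$ outside a set of relative measure $\eta$. Let $P$ be the value of $d^2\varphi$ at a non-exceptional point. Then
\begin{equation}\label{P-up}
d^2\varphi\le P+C\eta I\quad\text{in}\ B'_{r/2}(y^0),\qquad\int\limits_{B'_{r/2}(y^0)}|d^2\varphi-P|\le C\eta r^{n-1}.
\end{equation}
By the Poincar\'e inequality, we can subtract from $\varphi$ a quadratic polynomial with Hessian $P$ so that the difference $\chi$ has $L^1$-norm at most $C\eta r^{n+1}$ in this ball. The function $C\eta|x'-y^0|^2-\chi$ is convex, and a convex function is locally bounded in terms of its $L^1$-norm. Thus $|\chi|\le C\eta r^2$ in $B'_{r/4}(y^0)$.

\medskip
\textit{Step 4.} Take any $x\in B'_{r/16}(y^0)$. Let $y$ minimize $\chi+\eta^{1/3}|\cdot-x|^2$ over the closure of $B'_{r/4}(y^0)$, and put $z=x-y$. Then $|z|\le C\eta^{1/3}r\le r/16$. For $|\xi|\le r/8$ we have
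$$
\chi^y(y+\xi)\ge-\eta^{1/3}|\xi|^2,\qquad\chi^x(x+\xi)\le C\eta|\xi|^2 .
$$
Hence $d^2\varphi(y)\ge P-2\eta^{1/3}I$, and $(v_z)^y\le C\eta^{1/3}\rho_y$ on the flat part of $\partial Q_{r/8}(y)$. On the rest of this boundary, \eqref{half} and the formula $v_z=\int_0^1z\cdot dw(\cdot+tz)\,dt$ give
$$
|(v_z)^y|\le C|z|r\le C\eta^{1/3}\rho_y .
$$
By \eqref{vz} and Lemma~\ref{barrier}, $D_nv_z(y)\le C\eta^{1/3}$. Now \eqref{vzb} yields
$$
\alpha(y)\cdot\big(d^2\varphi(x)-P\big)\ge-C\eta^{1/3}.
$$
In view of \eqref{P-up} and \eqref{B1}, this means that $|d^2\varphi(x)-P|\le C\eta^{1/3}$. Since $r$ is bounded below in terms of $\eta$ and the data, we have obtained a modulus of continuity for $d^2\varphi$.

Inequality \eqref{crude} for $v_z$ now gives
\begin{equation}\label{h-cont}
h(y+z)-h(y)\le C\big(\sup|d^2\varphi(\cdot+z)-d^2\varphi|+|z|\big),
\end{equation}
with the supremum taken near the origin. So $h$ has a modulus of continuity $\omega$. Lemma~\ref{barrier} with $\theta=1$ then shows that $|D_nw-h(y)|\le\omega(s)+Cs^{-2}\rho_y$ for every small $s>0$. Together with \eqref{half}, this proves the last assertion.
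\end{proof}

The central result of this section is the following.

\begin{thm}\label{full-est}
Under the hypotheses of Theorem~$\ref{trace-est}$, for every $j$ the $\C^j$-norm of $w$ near the origin is bounded in terms of $j$, the data and, if $l<k$, of $\varepsilon$.
\end{thm}

From here to the end of the section the constants may depend on $\varepsilon$. We write $\delta(x)$ for $\delta(A[w]'(x))$, and $y$ denotes a boundary point near the origin. We first construct a barrier with zero normal slope. The use of a strict subsolution for such purposes goes back to \cite{GS93}.

\begin{lemma}\label{flat-barrier}
For every $\delta_1>0$ there are positive constants $r_1$ and $N_1$, depending only on $\delta_1$, $\varepsilon$ and the data, with the following property. If $\delta(y)\ge\delta_1$, then there is a smooth function $W$ in $B^+_{r_1}(y)$ such that
\begin{gather*}
\CL W\le-1,\qquad W(x',0)=|x'-y|^2,\qquad D_nW(y)=0,\\
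W\ge|x'-y|^2-N_1\big(|h(x')-h(y)|+x_n\big)x_n .
\end{gather*}
\end{lemma}

\begin{proof}
Put $\underline w=\varphi(x')+h(y)x_n+Nx_n^2$, $\gamma=e^{-M_0}\delta_1/2$ and $X=A[\underline w]-\gamma\underline wI$. At the point $y$ the matrix $X$ is block diagonal, $X'$ is bounded, $\delta(X')\ge\delta_1/2$, and $X_{nn}\to\infty$ as $N\to\infty$. So we can fix $N$ such that $\sigma_j(X(y))\ge1+\sup e^{F[w]}$ for $1\le j\le k$. The entries of $X$ involve derivatives of $\varphi$ only up to the second order. By Theorem~\ref{trace-est}, we therefore have $X\in\Gamma_k$ and $\log\sigma_k(X)\ge F[w]$ in some $B^+_{r_1}(y)$.

The concavity of $F$, applied to the jets $(w,Dw,D^2w)$ and $(\underline w,D\underline w,D^2\underline w-\gamma I)$, gives $\LL(\underline w-w)\ge\gamma T$. Since $|w-\underline w|\le(C+N)x_n$, we get $\CL(w-\underline w)\le-\gamma/2$ after reducing $r_1$. It remains to set $W=|x'-y|^2+C\gamma^{-1}(w-\underline w)$. The lower bound for $W$ follows from $D_nD_nw\ge-C$.
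\end{proof}

\begin{proof}[Proof of Theorem~\ref{full-est}]
\textit{Step 1.} We claim that for each $\tau\in(0,1)$ there is $r_\tau>0$ such that
\begin{equation}\label{small}
\beta_0(y)D_nv_z(y)\le C\tau\sup_{B'_r(y)}|d^2v_z|+Cr^{-2}|z|\qquad\text{for}\ r\le r_\tau,
\end{equation}
with $C$ independent of $\tau$.

If $\delta(y)\le\tau$, then $\beta_0(y)\le C\tau$ by Lemma~\ref{G-lemma}, and \eqref{small} follows from \eqref{crude} and \eqref{vz}.

If $\delta(y)>\tau$, take $W$ from Lemma~\ref{flat-barrier} with $\delta_1=\tau$. By the continuity of $h$, for small $r_\tau$ we have in $Q_r(y)$
$$
W+\tau x_n\ge|x'-y|^2+\frac\tau2x_n\ge\frac{\tau}{2\Lambda}\rho_y,\qquad\CL(W+\tau x_n)\le-1 .
$$
The maximum principle and \eqref{vz} give
$$
(v_z)^y\le\Big(\sup_{B'_r(y)}|d^2v_z|+C\tau^{-1}r^{-2}|z|\Big)(W+\tau x_n)\qquad\text{in}\ Q_r(y).
$$
Both sides vanish at $y$. Comparing their normal derivatives there, we obtain \eqref{small}.

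\medskip
\textit{Step 2.} Now the Munchhausen trick can be performed. Let $x,y\in B'_r(y^0)$, $r\le r_\tau$. Inserting \eqref{small} with $z=x-y$ into \eqref{vzb}, we get
$$
\alpha(y)\cdot\big(d^2\varphi(x)-d^2\varphi(y)\big)\ge-C\big(\tau[d^2\varphi]_{B'_{2r}(y^0)}+r^{-2}\big)|x-y|^{3/4}.
$$
By Theorem~\ref{trace-est} and part~3 of Lemma~\ref{G-lemma}, we may assume that $|\alpha(y)-\alpha(y^0)|\le\tau$. So $\alpha(y)$ can be replaced by $\alpha(y^0)$. Interchanging $x$ and $y$ then bounds the H\"older seminorm of $\alpha(y^0)\cdot d^2\varphi$ in $B'_r(y^0)$. The Schauder estimate for constant coefficients, applied to $\varphi^{y^0}$, yields
\begin{equation}\label{absorb}
[d^2\varphi]_{B'_{r/2}(y^0)}\le C\tau[d^2\varphi]_{B'_{2r}(y^0)}+Cr^{-2}.
\end{equation}
Let $S$ be the supremum of $r^2[d^2\varphi]_{B'_r(y)}$ over all balls with $B'_{2r}(y)\subset B'_{r_\tau}$. It is finite because $w$ is smooth. For such a ball we use \eqref{absorb}, with $r/4$ in place of $r$, at every $y^0\in B'_r(y)$, and estimate pairs of points at distance at least $r/8$ by \eqref{first}. This gives $S\le C\tau S+C$. Fixing $\tau$ small and recalling \eqref{h-cont}, we arrive at
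\begin{equation}\label{holder}
[d^2\varphi]+[h]\le C\qquad\text{near the origin}.
\end{equation}

\medskip
\textit{Step 3.} We show that the trace is more regular around the points where $\delta$ is small. Fix $y$, suppose that $\delta_0=\delta(y)$ is small, and put $r_0=\delta_0^{4/3}$. Let $J(x')$ be the argument of $G$ in \eqref{bc}. Since $G(J(x'))$ is constant, \eqref{holder} and part~3 of Lemma~\ref{G-lemma} imply
$$
\big[\nabla G(J(y))\cdot J\big]_{B'_r(y)}\le Cr^{3/4}.
$$
The function in brackets is the sum of $\alpha(y)\cdot d^2\varphi$, of $\beta_0(y)h$, and of a function bounded in $\C^{1,3/4}$. As $\beta_0(y)\le C\delta_0=Cr_0^{3/4}$, we can write
$$
\alpha(y)\cdot d^2\varphi=\ell+E,\qquad E(y)=0,\qquad[E]_{B'_r(y)}\le Cr^{3/4}\quad\text{for}\ r_0\le r\le C^{-1},
$$
where $\ell$ is affine with bounded coefficients.

Let $r_j=2^jr_0$. In a ball of fixed radius about $y$, a dyadic partition of unity splits $E$ into a finite sum $\sum E_j$. Here $E_0$ is supported in $B'_{2r_0}(y)$, $E_j$ is supported in $B'_{2r_j}(y)\setminus B'_{r_j/2}(y)$ for $j\ge1$, and $[E_j]\le Cr_j^{3/4}$. Let $P_j$ be the Hessian of the Newtonian potential of $E_j$ for the operator $\alpha(y)\cdot d^2$. Then $|P_j|\le Cr_j^{3/2}$ everywhere. For $j\ge1$ the entries of $P_j$ solve the homogeneous equation in $B'_{r_j/2}(y)$, whence
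$$
|dP_j(y)|\le Cr_j^{1/2},\qquad|P_j^y(y+\xi)|\le C\min\big\{r_j^{-1/2}|\xi|^2,\ r_j^{1/2}|\xi|\big\}.
$$
The entries of $d^2\varphi-\sum P_j$ are bounded solutions of the homogeneous equation in the fixed ball. Summing over $j$, we find a linear map $\Pi$ with $|\Pi|\le C$ such that
\begin{equation}\label{expansion}
|d^2\varphi(y+\xi)-d^2\varphi(y)-\Pi\xi|\le C\big(\delta_0^2+|\xi|^{3/2}\big).
\end{equation}

\medskip
\textit{Step 4.} We deduce that $\delta_0\ge C^{-1}$. Apply Lemma~\ref{barrier} with $\theta=3/4$ to $w_{ee}$ and to $\pm D_iw$, $i<n$, after subtracting the affine functions of $x'$ provided by \eqref{expansion} and \eqref{holder}. For $0\le t\le r_0$ we have $t^{3/4}\le\delta_0$, and so
$$
d^2w(y,t)\le d^2\varphi(y)+C\delta_0I,\qquad|dw(y,t)-d\varphi(y)|+|w(y,t)-\varphi(y)|\le C\delta_0 .
$$
Since $A[w]'=w\,d^2w-\frac12\big(|dw|^2+(D_nw)^2\big)I$, it follows that
$$
0<\delta(y,t)\le C\delta_0-\tfrac12\big(D_nw(y,t)^2-h(y)^2\big).
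$$
In view of \eqref{first}, this has two consequences:
$$
D_nw(y,t)-h(y)\le C\delta_0,\qquad\delta(y,t)\le C\delta_0\qquad(0\le t\le r_0).
$$
Recall that $\sigma_k(A[w])\ge C^{-1}$. If $\delta_0$ is small, the second inequality together with \eqref{block} and \eqref{margin} forces $D_nD_nw(y,t)\ge(C\delta_0)^{-1}$. We integrate over $(0,r_0)$ and compare with the first inequality. This gives $\delta_0^{1/3}\le C\delta_0$, that is, $\delta_0\ge C^{-1}$.

\medskip
\textit{Step 5.} Next we bound the mixed derivatives. Let $v=\pm(D_iw)^y$, $i<n$. Then $|v|+|\CL v|\le C$, and $v(x',0)\le C|x'-y|^{7/4}$. By Step~4, Lemma~\ref{flat-barrier} applies with a fixed $\delta_1$. Take a small fixed $s_0$ and put
$$
s_j=2^{-j}s_0,\qquad U_j=\{|x'-y|\le s_j,\ 0\le x_n\le s_j^{5/4}\},\qquad W_j=W+N_2s_j^{3/4}x_n .
$$
By \eqref{holder}, for large $N_2$ we have $W_j\ge|x'-y|^2+s_j^{3/4}x_n$ in $U_j$. In particular, $W_j\ge s_j^2$ on the top and on the lateral surface of $U_j$. We claim that, for large $K$,
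$$
v\le Z_j:=K\Big(s_{j+1}^{7/4}+\sum_{a=0}^js_a^{-1/4}W_a\Big)\qquad\text{in}\ U_j .
$$
Indeed, $v\le Z_{-1}:=Ks_0^{7/4}$. Suppose that $v\le Z_{j-1}$ in $U_j$. On the top and the lateral surface $Z_{j-1}\le Z_j$, while on the bottom $v\le Cs_j^{7/4}\le Z_j$. Since $\CL Z_j\le-K\le\CL v$, the maximum principle gives $v\le Z_j$.

For small $t>0$ choose $j$ with $s_{j+1}^{5/4}<t\le s_j^{5/4}$. Then
$$
v(y,t)\le C\Big(t^{7/5}+t^{-1/5}|W(y,t)|+t\sum_{a\ge0}s_a^{1/2}\Big).
$$
The function $W$ is smooth and $W(y)=D_nW(y)=0$, so $W(y,t)=O(t^2)$. Dividing by $t$ and letting $t\to0$, we get $|D_nD_iw(y)|\le C$.

\medskip
\textit{Step 6.} On the boundary, all entries of $A[w]$ except $A[w]_{nn}$ are now bounded, and $\sigma_{k-1}(A[w]')\ge C^{-1}$. So \eqref{eq} bounds $D_nD_nw$ there as well. For $V=\Delta w>0$ we have $|D^2w|\le C(1+V)$, and \eqref{Lee} gives $\LL V\ge C^{-1}TV^2$ wherever $V$ is large. Let $\zeta$ be a cut-off function supported near the origin. An interior maximum of $\zeta^2V/w$ is estimated as in Step~1 of the proof of Theorem~\ref{trace-est}. Hence $|D^2w|\le C$ near the origin.

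Thus $A[w]$ stays in a compact subset of $\Gamma_k$, and \eqref{eq} is a concave uniformly elliptic equation for $D^2w$ with Lipschitz dependence on $x$. Its Dirichlet data are bounded in $\C^{2,3/4}$. The Evans--Krylov theorem and its boundary version (\cite{Saf88}, see also \cite{SS14}) bound $w$ in $\C^{2,\lambda}$ up to the boundary for some $\lambda>0$.

Finally, if $w\in\C^{j,\lambda}$ with $j\ge2$, then $h\in\C^{j-1,\lambda}$. The Schauder theory for \eqref{bc} gives $\varphi\in\C^{j+1,\lambda}$, and then the Schauder theory for the Dirichlet problem gives $w\in\C^{j+1,\lambda}$, with estimates.
\end{proof}

\begin{remark}\label{interior}
The last argument, with difference quotients, shows that $\C^{2,\lambda}$-solutions satisfying \eqref{A1} are smooth. In a full ball, the interior cases of Step~1 of Theorem~$\ref{trace-est}$ and of Step~6 above give the known interior estimates of \cite{GW03,C05}. These depend only on the data.
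\end{remark}

\section{Solvability of the $\sigma_k$-Yamabe problem}\label{sec5}

Let $(M,g)$ be a smooth compact connected manifold with nonempty boundary. We assume that
\begin{gather}
g\ \text{is locally conformally flat and}\ \partial M\ \text{is umbilic};\tag{M1}\label{M1}\\
A_g\in\Gamma_k\quad\text{in}\ M,\qquad h_g\ge0\quad\text{on}\ \partial M.\tag{M2}\label{M2}
\end{gather}
By \eqref{M1}, every boundary point has a conformal chart onto a half-ball. After a small conformal change we may suppose that $h_g>0$, see \eqref{conf}. We need two classical results.

\begin{prop}\label{classical}
{\bf 1.} {\rm(\cite{E92}).} If \eqref{M1} holds, $R_g>0$ and $h_g\ge0$, then there is a metric $\hat g=e^{-2\hat u}g$ with constant positive scalar curvature and $h_{\hat g}=0$.

{\bf 2.} {\rm(\cite{SY88}, see also \cite{LN14}).} The universal cover of a closed locally conformally flat manifold of positive scalar curvature is conformal to a domain $\Omega\subset\mathbb S^n$. The ratio of the lifted metric to the round one tends to infinity at $\partial\Omega$.
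\end{prop}

Define smooth functions $f_1^0$ on $M$ and $f^0_2$ on $\partial M$ by
$$
\sigma_k(A_g)=e^{2kf_1^0},\qquad\mathcal H\big(e^{-2f_2^0}\bar A_g,e^{-f_2^0}h_g\big)=c .
$$
The second equation is uniquely solvable by \eqref{euler}, and we extend $f_2^0$ smoothly to $M$. Let $\bar u$ be the mean value of $u$ over $M$. For $t\in[0,3]$ consider the problems
\begin{equation}\label{family}
\begin{aligned}
\sigma_k(A_{g_u})&=e^{2km_1},& A_{g_u}&\in\Gamma_k&&\text{in}\ M,\\
\mathcal H\big(e^{-2m_2}\bar A_{g_u},e^{-m_2}h_{g_u}\big)&=c,& h_{g_u}&>0&&\text{on}\ \partial M,
\end{aligned}
\end{equation}
where
$$
m_i=p_t(u-\bar u)+f_{i,t},\qquad p_t=\min\{t,2\},\qquad
f_{i,t}=\begin{cases}-t\hat u,&t\le2,\\(t-2)f_i^0-2(3-t)\hat u,&t\ge2.\end{cases}
$$
A homotopy with a nonlocal term was used in a similar context in \cite{GV04}.

\begin{thm}\label{C0}
Let \eqref{M1}--\eqref{M2} hold, and suppose that $M$ is not conformal to the hemisphere. Then every smooth solution of \eqref{family} satisfies $|u|\le C$, with $C$ independent of $u$, $t$ and $\varepsilon$. For $t=3$ the only solution is $u\equiv0$.
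\end{thm}

\begin{proof}
\textit{Step 1.} At an interior maximum of $u$ we have $A_{g_u}\le e^{2u}A_g$, whence $m_1\le u+f_1^0$. At a boundary maximum $\bar A_{g_u}\le e^{2u}\bar A_g$ and $h_{g_u}\le e^uh_g$, whence $m_2\le u+f^0_2$ by the monotonicity of $\mathcal H$ and \eqref{euler}. At a minimum the inequalities are reversed. Thus
\begin{equation}\label{maxmin}
p_t(\max u-\bar u)\le\max u+C_t,\qquad p_t(\min u-\bar u)\ge\min u-C_t,
\end{equation}
where $C_t=\max_i\sup|f_{i,t}-f_i^0|$ is bounded uniformly in $t$ and $\varepsilon$.

For $t\ge2$ this reads $|u-2\bar u|\le C_t$, and so $|u|\le3C_t$. Since $C_3=0$, the last assertion follows. For $t\le2$, \eqref{maxmin} gives $\max u\ge-C_t$ and $\min u\le C_t$. It remains to estimate the oscillation of $u$ in this case.

\medskip
\textit{Step 2.} By reflection in the half-ball charts, $\hat g$ extends to a smooth metric of constant scalar curvature on the double of $M$. Let $\Omega\subset\mathbb S^n$ be the universal cover of the double, and let $\Sigma\subset\Omega$ be the preimage of $\partial M$.

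We note that $\Omega\ne\mathbb S^n$. Otherwise the lift of $\hat g$ is round by Obata's theorem. The closed embedded totally geodesic hypersurface $\Sigma$ is then an equator, and the preimage of $M$ is a hemisphere. The deck transformations fix its center, so they are trivial, and $M$ is a hemisphere.

Given a point of $M$, we choose stereographic coordinates in which one of its lifts is the origin, $\overline{B_4}\subset\Omega$, and $\Sigma\cap\overline{B_4}$ is either empty or equal to $\overline{B'_4}$. In the latter case the reflection $x_n\mapsto-x_n$ is, by Liouville's theorem, a lift of the involution of the double. Hence the whole set $\Omega\cap(\{x_n=0\}\cup\{\infty\})$ lies in $\Sigma$.

Extend $g_u$ evenly to the double, and write the lifts of $g_u$ and $\hat g$ as $w^{-2}|dx|^2$ and $\hat w^{-2}|dx|^2$. We set $w=\hat w=0$ outside $\Omega$. By Proposition~\ref{classical}, the functions $w/(1+|x|^2)$ and $\hat w/(1+|x|^2)$ are continuous on $\mathbb S^n$. The function $w$ is smooth up to $\Sigma$ from each side. By \eqref{conf},
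\begin{equation}\label{kink}
\partial_{\n_+}w+\partial_{\n_-}w=2h_{g_u}>0\qquad\text{on}\ \Sigma,
\end{equation}
where $\n_\pm$ are the two Euclidean unit normals and the derivatives are one-sided. Also $m_1=m_2=t\log(w/\hat w)-t\bar u$.

\medskip
\textit{Step 3.} Let $|y|\le2$, $0<\lambda_0\le2$, and suppose that either $y\in\Sigma$ or $\overline{B_{\lambda_0}(y)}\cap\Sigma=\varnothing$. Put
$$
w_\lambda(x)=\frac{|x-y|^2}{\lambda^2}\,w(x^*),\qquad x^*=y+\frac{\lambda^2(x-y)}{|x-y|^2}.
$$
This is the conformal factor of the pull-back of $g_u$ under the inversion, and it is continuous in $(x,\lambda)$, also at $x=y$. We claim that
\begin{equation}\label{spheres}
w_\lambda\le w\quad\text{in}\ B_\lambda(y)\qquad\text{for}\ 0<\lambda\le\lambda_0 .
\end{equation}
For $\hat w$ this is Schoen's inequality \cite{S91}. It is also given by the argument below with $k=1$, $t=0$ and without $\Sigma$. So we may use that $\hat w_\lambda\le\hat w$ in $B_\lambda(y)$.

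Put $v=w-w_\lambda$. The conformal invariance of the curvatures and \eqref{concave} give
\begin{equation}\label{v-ineq}
\LL v\le2kt\log(w/w_\lambda)=:\gamma_1v,\qquad\BB v\le|G_m|\,t\log(w/w_\lambda)=:\gamma_2v .
\end{equation}
The first inequality holds at the points $x\in B_\lambda(y)\setminus\Sigma$ with $x^*\in\Omega\setminus\Sigma$. The second one holds at the points $x\in B_\lambda(y)\cap\Sigma$ with $x^*\in\Omega$; in this case $x^*\in\Sigma$, the functions are even in $x_n$, and we work on the side $x_n\ge0$. The coefficients $\gamma_1,\gamma_2$ are locally bounded where $w_\lambda>0$. The operators $\LL$ and $\BB$ depend only on the fixed solution $w$, so they are uniformly elliptic with bounded coefficients.

Inequality \eqref{spheres} is equivalent to $w\le w_\lambda$ outside $B_\lambda(y)$. Since $w$ is Lipschitz and positive near $y$, the quotient $w(x)/|x-y|$ decreases along the rays from $y$ in some ball $B_s(y)$. Outside this ball $w\le C|x-y|^2$. These two facts prove \eqref{spheres} for small $\lambda$.

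Suppose that \eqref{spheres} holds for $\lambda=\bar\lambda<\lambda_0$ and that $v(x)=0$ at some $x\in B_{\bar\lambda}(y)$. Then $x^*\in\Omega$, and there are three cases.
\begin{itemize}
\item If $x\notin\Sigma$ and $x^*\in\Sigma$, then the smooth function $w$ touches $w_\lambda$ from above at $x$. This contradicts \eqref{kink}, which also holds for the pull-back.
\item If $x\notin\Sigma$ and $x^*\notin\Sigma$, then $v\equiv0$ near $x$ by the strong maximum principle.
\item If $x\in\Sigma$, then $\beta_0D_nv(x)\le\BB v(x)\le0$. By the Hopf lemma, $v\equiv0$ near $x$.
\end{itemize}
So the zero set of $v$ is open and closed in the ball. It is not the whole ball, because $w_\lambda$ vanishes on the image of $\mathbb S^n\setminus\Omega$. Hence $v>0$ in $B_{\bar\lambda}(y)$.

Given a small $\eta>0$, we still have $v>0$ in $\overline{B_{\bar\lambda-\eta}(y)}$ when $\lambda\in(\bar\lambda,\bar\lambda+\eta)$ is close to $\bar\lambda$. In the remaining shell $x^*\in B_{\lambda_0}(y)$, and \eqref{v-ineq} holds with coefficients bounded independently of $\eta$. For small $\eta$ the positive function $\zeta=\cos\big((|x-y|-\bar\lambda)/\eta\big)$ satisfies $\LL\zeta<\gamma_1\zeta$ and $\BB\zeta<\gamma_2\zeta$ there. So $v/\zeta$ has no negative minimum in the shell, either inside or on $\Sigma$. Thus \eqref{spheres} extends beyond $\bar\lambda$, which proves the claim.

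\medskip
\textit{Step 4.} Differentiating \eqref{spheres} at the sphere, we obtain
$$
(x-y)\cdot Dw(x)\le w(x)\qquad\text{for}\ |x-y|=\lambda_0,\ x\notin\Sigma .
$$
In an interior chart we take $y=x-e$, $|e|=1$, and get $|D\log w|\le1$ in $B_1$.

In a boundary chart let $x\in B_1$, $x_n>0$. The choice $y=(x',x_n+1)$ gives $D_nw\ge-w$. Then the choice $y=(x'-e,0)$, with $e$ a tangential unit vector, gives $|d\log w|\le2$. Further, \eqref{subharm} implies $(D_n\log w)^2\le\Delta'\log w$. By the divergence theorem,
$$
\int\limits_{|x'|<1/2}\big(D_n\log w(x',x_n)\big)^2\,dx'\le C(n)\qquad\text{for}\ 0<x_n<1/2 .
$$
So the mean value of $\log w$ over these discs is a Lipschitz function of $x_n$. Together with the tangential bound, this shows that the oscillation of $\log w$ in $B_{1/2}^+$ is at most $C(n)$. Finitely many charts, independent of $u$, cover $M$, and the oscillation of $u$ is bounded.
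\end{proof}

We can now state and prove the existence theorem.

\begin{thm}\label{existence}
Let $n\ge4$, $2\le l\le k\le n$ and $c>0$, and let $(M,g)$ satisfy \eqref{M1}--\eqref{M2}.
\begin{itemize}
\item[{\bf 1.}] If $l=k$, then there is $u\in\C^\infty(M)$ such that $\tilde g=e^{-2u}g$ solves \eqref{P}. If $M$ is not conformal to the hemisphere, then the set of all such $u$ is compact in $\C^\infty(M)$.
\item[{\bf 2.}] If $l<k$, then there is $u\in\C^1(M)\cap\C^\infty(M\setminus\partial M)$ with $u|_{\partial M}\in\C^2(\partial M)$ such that $\tilde g=e^{-2u}g$ satisfies $\sigma_k(A_{\tilde g})=1$ and $A_{\tilde g}\in\Gamma_k$ in $M\setminus\partial M$, and $H_l(\tilde g)=c$ at every point of $\partial M$.
\end{itemize}
\end{thm}

\begin{proof}
If $M$ is conformal to the hemisphere, consider geodesic balls in the round sphere with $\sigma_k=1$. Their mean curvature $h$ takes all real values, and $H_l$ is an odd polynomial in $h$ with positive coefficients. One of these balls solves \eqref{P}. We exclude this case from now on.

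\medskip
\textit{Step 1.} Let $\mathcal U$ be the open set of $u\in\C^{2,1/2}(M)$ with $A_{g_u}\in\Gamma_k$ and $h_{g_u}>0$. Taking logarithms, we write \eqref{family} as $\Psi_t(u)=0$, where
$$
\Psi_t\colon\ \mathcal U\to\C^{0,1/2}(M)\times\C^{0,1/2}(\partial M).
$$
After a reparametrization of $t$, this map is smooth in $(t,u)$. Its derivative in $u$ is a compact perturbation of
$$
v\mapsto\big(a\cdot\nabla^2v-v,\ \ \alpha\cdot\bar\nabla^2v-v\big),
$$
where $a$ and $\alpha$ are positive definite and H\"older continuous. This operator is an isomorphism: one solves first the autonomous equation on $\partial M$, and then the Dirichlet problem in $M$. So $\Psi_t$ is a Fredholm map of index zero.

The zeros of $\Psi_t$ are smooth by Remark~\ref{interior}, and uniformly bounded by Theorem~\ref{C0}. In conformal half-ball charts they solve \eqref{eq}--\eqref{bc} under the conditions \eqref{A1}--\eqref{A2}, with data independent of $u$, $t$ and $\varepsilon$. For fixed $\varepsilon$, Theorem~\ref{full-est} and Remark~\ref{interior} bound them in every $\C^j(M)$. Moreover, $\sigma_k(A_{g_u})$ and $h_{g_u}$ are bounded away from zero. Hence the zero set of $\Psi$ is a compact subset of $[0,3]\times\mathcal U$. It follows that the Smale degree modulo~$2$ of $\Psi_t$ is defined and does not depend on $t$ (\cite{Sm65,ET70}).

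The only zero of $\Psi_3$ is $u=0$. By \eqref{conf} and \eqref{euler}, the kernel of $\Psi_3'(0)$ consists of the solutions of
$$
a\cdot\nabla^2v=2k(v-2\bar v)\quad\text{in}\ M,\qquad
\alpha\cdot\bar\nabla^2v+\beta_0\partial_\n v=|G_m|(v-2\bar v)\quad\text{on}\ \partial M .
$$
Looking at the extremal points of $v$, we find $\max v\le2\bar v\le\min v$, so that $v=0$. Thus the degree equals $1$, and \eqref{family} with $t=0$ has a smooth solution $u_\varepsilon$.

\medskip
\textit{Step 2.} Let $l=k$. If $A_{\tilde g}\in\Gamma_k$, all terms in \eqref{Hl} have the sign of $h_{\tilde g}$. So every smooth solution of \eqref{P} has $h_{\tilde g}>0$, and \eqref{P} coincides with \eqref{family} for $t=0$. Part~1 follows from Step~1.

\medskip
\textit{Step 3.} Let $l<k$. By Theorem~\ref{C0}, Theorem~\ref{trace-est} and Remark~\ref{interior}, the gradients of $u_\varepsilon$ are bounded and equicontinuous on $M$, and the Hessians of their traces are bounded and equicontinuous on $\partial M$. So, along a sequence $\varepsilon\to0$, the functions $u_\varepsilon$ converge to some $u$ in $\C^1(M)$, in $\C^2(\partial M)$, and smoothly on compact subsets of the interior. The interior equation and the cone condition pass to the limit.

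On the boundary $h_{g_u}>0$ and $A'_{g_u}\in\overline\Gamma_{k-1}$. Hence $\bar A_{g_u}-\frac12s^2I\in\Gamma_{k-1}$ for $0\le s<h_{g_u}$. In $\Gamma_{k-1}$ we have $0<\Theta\le\sigma_{l-1}$, and $\Theta\to\sigma_{l-1}$ locally uniformly as $\varepsilon\to0$. The dominated convergence theorem and \eqref{integral} give $H_l(g_u)=c$.
\end{proof}

\begin{remark}
For $k\ge n/2$ the conditions \eqref{M1}--\eqref{M2} force $M$ to be conformally covered by the hemisphere \cite{LN14}. So Theorem~$\ref{existence}$ is of interest for $k<n/2$, where the simplest examples are the spheres with two disjoint balls removed. The local Theorems~$\ref{trace-est}$ and~$\ref{full-est}$ have content for all $k\le n$.
\end{remark}

\section{Open problems}

For $l<k$ we do not know whether the solution is smooth up to the boundary. In that case the coefficient of the normal derivative is proportional to $\sigma_{l-1}(A')$. It need not be small where the interior equation degenerates, and so \eqref{small} is not known to be uniform in $\varepsilon$.

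It would be desirable to remove the assumption \eqref{M1}. In Section~\ref{sec4} it enters through the tangential translations, which preserve both the equation and the boundary operator. On a general manifold their substitutes produce curvature terms containing second derivatives that are not yet estimated. On a non-umbilic boundary the representation \eqref{integral} is lost as well.

Finally, the question of \cite{CLL24} includes negative $c$. Then $h<0$, the matrix $\alpha$ and the coefficient $\beta_0$ have opposite signs, and the boundary condition is no longer of Venttsel type. None of the maximum principle arguments used above applies to this case.

\begin{thebibliography}{99}\small

\bibitem{AN00} D.~E. Apushkinskaya, A.~I. Nazarov, A survey of results on nonlinear Venttsel problems, \textit{Appl. Math.} 45 (2000), 69--80.

\bibitem{ANPS21} D.~E. Apushkinskaya, A.~I. Nazarov, D.~K. Palagachev, L.~G. Softova, Venttsel boundary value problems with discontinuous data, \textit{SIAM J. Math. Anal.} 53 (2021), 221--252.

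\bibitem{ANPS22} D.~E. Apushkinskaya, A.~I. Nazarov, D.~K. Palagachev, L.~G. Softova, Nonstationary Venttsel problems with discontinuous data, arXiv:2211.09232.

\bibitem{CC95} L.~Caffarelli, X.~Cabr\'e, \textit{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\bibitem{CNS85} L.~Caffarelli, L.~Nirenberg, J.~Spruck, The Dirichlet problem for nonlinear second order elliptic equations, III, \textit{Acta Math.} 155 (1985), 261--301.

\bibitem{CMW19} J.~S. Case, A.~C. Moreira, Y.~Wang, Nonuniqueness for a fully nonlinear boundary Yamabe-type problem via bifurcation theory, \textit{Calc. Var. PDE} 58 (2019).

\bibitem{CW18} J.~S. Case, Y.~Wang, Boundary operators associated to the $\sigma_k$-curvature, \textit{Adv. Math.} 337 (2018), 83--106.

\bibitem{CC07} S.-Y.~A. Chang, S.~Chen, On a fully non-linear PDE in conformal geometry, \textit{Mat. Ense\~n. Univ.} 15 (2007), suppl.~1, 17--36.

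\bibitem{C05} S.~Chen, Local estimates for some fully nonlinear elliptic equations, \textit{Int. Math. Res. Not.} (2005), 3403--3425.

\bibitem{C07} S.~Chen, Boundary value problems for some fully nonlinear elliptic equations, \textit{Calc. Var. PDE} 30 (2007), 1--15.

\bibitem{C09} S.~Chen, Conformal deformation on manifolds with boundary, \textit{Geom. Funct. Anal.} 19 (2009), 1029--1064.

\bibitem{ChW26} X.~Chen, W.~Wei, Obata theorem of $\sigma_k$-flat and constant associated $k$th boundary curvature equation, arXiv:2609.34835.

\bibitem{CLL24} B.~Z. Chu, Y.~Y. Li, Z.~Li, Liouville theorem with boundary conditions from Chern--Gauss--Bonnet formula, arXiv:2410.16384.

\bibitem{DLN25} W.~Dong, Y.~Y. Li, L.~Nguyen, Boundary estimates for a fully nonlinear Yamabe problem on Riemannian manifolds, arXiv:2511.01130.

\bibitem{ET70} K.~D. Elworthy, A.~J. Tromba, Degree theory on Banach manifolds, \textit{Proc. Sympos. Pure Math.} 18, Part~1 (1970), 86--94.

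\bibitem{E92} J.~F. Escobar, The Yamabe problem on manifolds with boundary, \textit{J. Differential Geom.} 35 (1992), 21--84.

\bibitem{GS93} B.~Guan, J.~Spruck, Boundary-value problems on $S^n$ for surfaces of constant Gauss curvature, \textit{Ann. of Math.} 138 (1993), 601--624.

\bibitem{GW03} P.~Guan, G.~Wang, Local estimates for a class of fully nonlinear equations arising from conformal geometry, \textit{Int. Math. Res. Not.} (2003), 1413--1432.

\bibitem{GV04} M.~Gursky, J.~Viaclovsky, Volume comparison and the $\sigma_k$-Yamabe problem, \textit{Adv. Math.} 187 (2004), 447--487.

\bibitem{JLL07} Q.~Jin, A.~Li, Y.~Y. Li, Estimates and existence results for a fully nonlinear Yamabe problem on manifolds with boundary, \textit{Calc. Var. PDE} 28 (2007), 509--543.

\bibitem{LL03} A.~Li, Y.~Y. Li, On some conformally invariant fully nonlinear equations, \textit{Comm. Pure Appl. Math.} 56 (2003), 1416--1464.

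\bibitem{LN14} Y.~Y. Li, L.~Nguyen, A fully nonlinear version of the Yamabe problem on locally conformally flat manifolds with umbilic boundary, \textit{Adv. Math.} 251 (2014), 87--110; arXiv:0911.3366.

\bibitem{LT91} Y.~Luo, N.~S. Trudinger, Linear second order elliptic equations with Venttsel boundary conditions, \textit{Proc. Roy. Soc. Edinburgh Sect. A} 118 (1991), 193--207.

\bibitem{P73} A.~Pr\'ekopa, On logarithmic concave measures and functions, \textit{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{Saf88} M.~V. Safonov, On the classical solution of nonlinear elliptic equations of second order, \textit{Math. USSR-Izv.} 33 (1989), 597--612.

\bibitem{Sav07} O.~Savin, Small perturbation solutions for elliptic equations, \textit{Comm. PDE} 32 (2007), 557--578.

\bibitem{S91} R.~Schoen, On the number of constant scalar curvature metrics in a conformal class, in: \textit{Differential Geometry}, Longman, 1991, 311--320.

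\bibitem{SY88} R.~Schoen, S.-T. Yau, Conformally flat manifolds, Kleinian groups and scalar curvature, \textit{Invent. Math.} 92 (1988), 47--71.

\bibitem{SS14} L.~Silvestre, B.~Sirakov, Boundary regularity for viscosity solutions of fully nonlinear elliptic equations, \textit{Comm. PDE} 39 (2014), 1694--1717.

\bibitem{Sm65} S.~Smale, An infinite dimensional version of Sard's theorem, \textit{Amer. J. Math.} 87 (1965), 861--866.

\bibitem{W24} W.~Wei, Liouville theorem for $k$-curvature equation in half space with fully nonlinear boundary condition, arXiv:2403.19268.

\bibitem{Y94} R.~Ye, Global existence and convergence of Yamabe flow, \textit{J. Differential Geom.} 39 (1994), 35--50.

\end{thebibliography}

\end{document}
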